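\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title[Stabilization indices via contraction to genus zero]
{Stabilization indices of potentially Mumford curves via contraction to genus zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

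\begin{document}

\begin{abstract}
Let $X$ be a curve of positive genus over a complete discretely valued field
$K$ with algebraically closed residue field, and suppose that $X$ becomes a
Mumford curve over a finite Galois extension $L$. Obus and Turchetti showed
that the stabilization index $e(X)$ divides $[L:K]$, using Schottky
uniformization and an explicit resolution of singularities by Mac Lane
valuations.

We give a short algebraic proof that uses neither. It yields a finer bound,
from which we also recover their theorem that $e(X)$ can differ from $[L:K]$,
with hyperelliptic examples in every positive residue characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Sintro}

Let $K$ be a field, complete for a discrete valuation, whose residue field $k$
is algebraically closed, and let $X/K$ be a smooth, projective, geometrically
connected curve of genus $g \geq 1$. The purpose of this paper is to simplify
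the proof of the main theorem of Obus and Turchetti \cite{OT}, which compares
the multiplicities in a regular model of $X$ with the degree of an extension
over which $X$ has multiplicative reduction.

We first fix terminology. A \emph{model} of $X$ is a normal, flat, projective
$\OO_K$-scheme $\mc{X}$ with generic fiber $X$. A \emph{component} of $\mc{X}$
is a reduced irreducible component $E$ of the special fiber $\mc{X}_k$, and its
\emph{multiplicity} is $m_E = \ord_E(\pi_K)$, with $\pi_K$ a uniformizer. A
\emph{crossing} is a singular point of the reduced special fiber. An
\emph{snc-model} is a regular model whose special fiber has strict normal
crossings, and a component of such a model is \emph{principal} if it has
positive genus or contains three or more crossings. The \emph{stabilization
index} $e(X)$ of Halle and Nicaise \cite{HN} is the least common multiple of
the $m_E$, as $E$ runs through the principal components of the minimal
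snc-model.

A model is \emph{semi-stable} if its special fiber is a reduced curve with at
worst nodes, and \emph{totally degenerate} if moreover the normalization of
every component is $\proj^1_k$. Curves with a totally degenerate model are
called \emph{Mumford curves}, or curves with \emph{multiplicative reduction}.
The word \emph{potentially} allows a finite extension of $K$.

\begin{theorem}[{\cite[Theorem 1.3]{OT}}]\label{Tmain}
Let $X$ be a $K$-curve of genus $g \geq 1$ with potentially multiplicative
reduction, and let $L/K$ be a finite Galois extension such that $X_L$ has a
semi-stable model. Then $e(X) \mid [L:K]$.
\end{theorem}

In \cite{OT} the extension is taken to be minimal, which is the strongest case.
No rational point is assumed, even when $g = 1$. Our proof also gives quick
access to the other theorem of \cite{OT}, that the divisibility can be strict.

\begin{theorem}[{cf.\ \cite[Theorem 1.2]{OT}}]\label{Tstrict}
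Suppose that $k$ has characteristic $p > 0$, and that $L/K$ is Galois with group
$(\Z/p)^r$, where $r \geq 2$. Then there is a $K$-curve $X$ of genus $pr - 1$,
with a rational point and potentially multiplicative reduction, such that $L$
is the minimal extension over which $X$ has a stable model, while
$e(X) \mid p$.
\end{theorem}

\begin{remark}
Such extensions exist for all $p$ and $r$. For instance, take $K = k((\pi))$
and adjoin roots of $z^p - z = \pi^{-j}$ for $r$ distinct positive integers $j$
prime to $p$.
\end{remark}

\subsection{Motivation}\label{Smotivation}
Assume $g \geq 2$, and let $L/K$ be the minimal extension giving semi-stable
reduction. Saito \cite{Saito} showed that $L/K$ is tame exactly when $e(X)$ is
invertible in $k$, and in that case $e(X) = [L:K]$. In the wild case neither
number need divide the other (see \cite[\S4.2.2]{HN} for the last two facts).
Lorenzini \cite[Question 1.4]{Lorenzini} asked whether the $p$-part of $e(X)$
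always divides $[L:K]$, and Halle and Nicaise \cite[Question 10.1.1]{HN} asked
whether equality holds for potentially Mumford curves of index one.
Theorem~\ref{Tmain} settles the first question for potentially Mumford curves,
and Theorem~\ref{Tstrict} shows that the answer to the second is no.

The proof in \cite{OT} is the only earlier proof of Theorem~\ref{Tmain} known
to us. It passes through Berkovich spaces, the uniformization of $X_L$ by a
Schottky group, the extension of semilinear automorphisms across the limit set,
Hilbert's Theorem 90, and the explicit resolution of models of $\proj^1$ due to
Obus and Wewers \cite[Theorem 7.8]{OW}. None of these is needed here.

\subsection{Techniques and outline}\label{Stechniques}
We keep the general plan of \cite{OT}: divide a totally degenerate model of
$X_L$ by $\Gal(L/K)$, and compare each point of the quotient with a point on a
model of a curve of genus zero. A comparison of this kind already appears in
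\cite[\S4]{OW}. What changes is the proof of each of the two steps.

The genus zero step (Proposition~\ref{Pgenuszero}) corresponds to
\cite[\S2.3]{OT}. We do not compute the resolution. We only observe that a
principal component forces the existence of a $(-1)$-curve whose multiplicity
it divides, and that a minimal resolution contracts no $(-1)$-curve. The
behavior of multiplicities under blowing up that lies behind this is classical;
see \cite[Chapter 6]{FJ} or \cite{Birkett}.

The comparison step (Proposition~\ref{Plocal}) replaces all the analytic
arguments of \cite{OT}. We unroll the special fiber into a tree of projective
lines, and collapse every line that misses the given point. What remains is a
deformation of a conic, on which the stabilizer of the point acts by
functoriality. The tree of lines comes from Mumford's work \cite{Mumford}, and
the device of lifting a group action to it by fixing a point is used in
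\cite[\S5]{OT}. Pushing a deformation forward along a map with
$R^1\rho_*\OO = 0$ is a standard method in the theory of rational
singularities (see Wahl \cite{Wahl}); we prove the case that we need.

In \S\ref{Sprelims} we list the general facts that we quote and treat genus
zero. The comparison is carried out in \S\ref{Slocal}. We prove a refinement of
Theorem~\ref{Tmain} in \S\ref{Sdivisibility}, and deduce Theorem~\ref{Tstrict}
from it in \S\ref{Sexample}.

\begin{notation}
A \emph{$K$-curve} is always smooth, projective and geometrically connected.
For a finite extension $M/K$, we write $\OO_M$ for the valuation ring and
$\pi_M$ for a uniformizer. Note that $M/K$ is totally ramified. A
\emph{$(-1)$-curve} on a regular model is a component isomorphic to $\proj^1_k$
with self-intersection $-1$.
\end{notation}

\section{Preliminaries}\label{Sprelims}

\subsection{Models of curves}\label{Smodels}
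We use the following standard facts.

\begin{enumerate}[(M1)]
\item A birational morphism of regular models is a composition of blow-ups at
closed points. A component $E$ of a regular model with canonical class $\omega$
is a $(-1)$-curve if and only if $E^2 < 0$ and $\omega \cdot E < 0$, and it can
then be contracted to give a regular model. If $g \geq 1$, every snc-model
dominates the minimal one. See \cite[9.2.7, 9.3.8, 9.3.10, 9.3.36]{Liu}.

\item Every model $\mc{X}$ has a minimal resolution $\mc{X}' \to \mc{X}$, which
contracts no $(-1)$-curve \cite[Theorem 2.2.2]{CES}. For a closed point $x$,
its base change to $\Spec \Ohat_{\mc{X},x}$ is the minimal resolution of that
scheme (\cite[pp.~155--156]{Lipman}, see also \cite[\S3.3]{OW}). Hence the
$\OO_K$-algebra $\Ohat_{\mc{X},x}$ determines the fiber of $\mc{X}'$ over $x$,
together with the completed local $\OO_K$-algebras of $\mc{X}'$ at the points
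of this fiber.

\item Let $L/K$ be Galois with group $G$, and let $\mc{Y}$ be a model of an
$L$-curve with a semilinear $G$-action. Then $\mc{Y}/G$ is a model of the
$K$-curve obtained by Galois descent. If a closed point $y$ has stabilizer $H$
and image $x$, then $\Ohat_{\mc{Y}/G,x} = (\Ohat_{\mc{Y},y})^H$, since taking
invariants commutes with flat base change.

\item If $g \geq 1$ and $X_L$ has a semi-stable model, then its minimal regular
model is semi-stable \cite[10.3.34]{Liu}. The sum of the geometric genera of
the components of a semi-stable model is the abelian rank of the reduction of
the Jacobian, so it depends neither on the model nor on $L$.
\end{enumerate}

\subsection{Infinitesimal thickenings}\label{Sthickenings}
Let $L/K$ be finite, and put $R_n = \OO_L/\pi_L^n$ for $n \geq 1$. We need
three more general facts.

\begin{enumerate}[(T1)]
\item If $S_0 \subseteq S$ is defined by a nilpotent ideal, base change is an
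equivalence from \'etale $S$-schemes to \'etale $S_0$-schemes
\cite[IV, 18.1.2]{EGA}. No quasi-compactness is required.

\item Let $S$ be a scheme and $\mc{A} \to \OO_S$ a surjection of sheaves of
rings whose kernel has square zero and is quasi-coherent over $\OO_S$. Then
$(S, \mc{A})$ is a scheme \cite[Tag 05YV]{Stacks}.

\item Let $Z_n$ be flat $R_n$-schemes with $Z_{n+1} \otimes R_n = Z_n$, where
$Z_1$ is a projective curve over $k$. Then there is a flat projective
$\OO_L$-scheme $\mc{Q}$ with compatible isomorphisms
$\mc{Q} \otimes R_n \cong Z_n$, and every compatible system of
$\OO_K$-automorphisms of the $Z_n$ comes from a unique $\OO_K$-automorphism of
$\mc{Q}$. This is Grothendieck's algebraization theorem
\cite[III, 5.4.1 and 5.4.5]{EGA}. It applies because $H^2(Z_1, \OO_{Z_1}) = 0$,
so that an ample line bundle lifts to all the $Z_n$.
\end{enumerate}

\subsection{Curves of genus zero}\label{Sgenuszero}

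\begin{prop}\label{Pgenuszero}
Let $\mc{P}$ be a model of a $K$-curve of genus zero, with minimal resolution
$\mc{P}'$. Then $\mc{P}'$ is an snc-model whose components are projective
lines, and the multiplicity of each principal component of $\mc{P}'$ divides
the multiplicity of some component of $\mc{P}$.
\end{prop}

\begin{proof}
On a regular model of a genus zero curve, $\omega$ has degree $-2$ on the
special fiber, so $\omega \cdot C < 0$ for some component $C$. If the fiber is
reducible, then $C^2 < 0$ and (M1) lets us contract $C$. Starting from
$\mc{P}'$, we thus reach a regular model with irreducible fiber $mC$.
Adjunction gives $m(2p_a(C) - 2) = -2$, so this fiber is $\proj^1_k$. Therefore
$\mc{P}'$ is obtained from a smooth model by successively blowing up closed
points, which proves the first assertion.

Let $E$ be a principal component of $\mc{P}'$. When $E$ first appears in this
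sequence of models, it contains at most two crossings. That number is unchanged
by blowing up a crossing or a point off $E$. So at some stage we blow up a
point $q$ lying on $E$ and on no other component. At that stage, the special
fiber near $q$ is $m_E$ times the Cartier divisor $E$. Pulling back, we see
that $m_E \mid m_F$ for every component $F$ of $\mc{P}'$ lying over $q$.

Take $F$ to be the last of these components to be created. No point of $F$ is
blown up afterwards, so $F$ is a $(-1)$-curve on $\mc{P}'$. By (M2), it is not
contracted in $\mc{P}$. Its image is a component of $\mc{P}$ of multiplicity
$m_F$.
\end{proof}

\section{Local structure of Mumford curves}\label{Slocal}

In this section, $L/K$ is a finite Galois extension with group $G$, and
$\mc{Y}$ is a totally degenerate model of $X_L$ to which the action of $G$
extends. We fix a closed point $y \in \mc{Y}$ and write $H \subseteq G$ for its
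stabilizer.

\begin{prop}\label{Plocal}
There exist a model $\mc{Q}$ of an $L$-curve of genus zero, a semilinear action
of $H$ on $\mc{Q}$, and an $H$-fixed closed point $\tilde{y}$ lying on every
component of $\mc{Q}$, such that
$\Ohat_{\mc{Q},\tilde{y}} \cong \Ohat_{\mc{Y},y}$ as $\OO_L$-algebras with
$H$-action.
\end{prop}

We begin with the special fiber. Let $\Sigma$ be the dual graph of $\mc{Y}_k$,
with loops and multiple edges allowed; the two halves of an edge correspond to
the two branches of a node. Let $b \in \Sigma$ be the midpoint of the edge
given by $y$ if $y$ is a node, and the vertex of the component containing $y$
otherwise. Let $(T, \tilde{b})$ be the universal cover of $(\Sigma, b)$. As $H$
fixes $b$, its action lifts uniquely to an action on the tree $T$ fixing
$\tilde{b}$.

For each vertex of $T$, take a copy of the normalization of the corresponding
component of $\mc{Y}$. For each edge of $T$, glue the two points given by its
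halves to form a node. The result is a tree of projective lines $D$, locally of
finite type over $k$. The map $D \to \mc{Y}_k$ induces isomorphisms on
completed local rings at closed points, so it is \'etale. The actions of $H$ on
$T$ and on $\mc{Y}_k$ define an action on $D$ for which this map is
equivariant, and $\tilde{b}$ singles out a fixed point $\tilde{y} \in D$ above
$y$.

Let $Z \subseteq D$ be the union of the one or two lines through $\tilde{y}$.
The rest of $D$ consists of finitely many trees of lines, each attached to $Z$
at a single point other than $\tilde{y}$. Collapsing each tree to its point of
attachment gives an $H$-equivariant retraction
\[
\rho \colon D \longrightarrow Z,
\]
which is an isomorphism over a neighborhood of $\tilde{y}$.

\begin{lemma}\label{Ltree}
We have $\rho_*\OO_D = \OO_Z$ and $R^1\rho_*\OO_D = 0$.
\end{lemma}

\begin{proof}
Let $U \subseteq Z$ be an affine open set. Then $W = \rho^{-1}(U)$ is the union
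of $U$ and a set $I$ of complete lines not contained in $Z$. Each $C \in I$ has
a \emph{parent}, the next line on the path from $C$ to $Z$, which it meets at a
node $z_C$. The finite map $\nu \colon U \sqcup \coprod_{C \in I} C \to W$
separates exactly these nodes, so there is an exact sequence
\[
0 \to \OO_W \to \nu_*\OO \to \prod_{C \in I} k(z_C) \to 0.
\]
Since $U$ is affine and each $C$ is a projective line, taking cohomology gives
\[
0 \to H^0(W, \OO_W) \to \OO_Z(U) \times k^I \xrightarrow{\ d\ } k^I
\to H^1(W, \OO_W) \to 0.
\]
Here the $C$-coordinate of $d(f, (a_C))$ is $a_C - f(z_C)$ if the parent of $C$
lies in $Z$, and is $a_C - a_{C'}$ if the parent is $C' \in I$. Given $f$ and a
prescribed value of $d$, we can solve uniquely for the $a_C$, by induction on
the distance from $C$ to $Z$. So $d$ is surjective, and its kernel projects
isomorphically to $\OO_Z(U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plocal}]
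By (T1), the map $D \to \mc{Y}_k$ and the action of $H$ lift uniquely to a
compatible system of equivariant \'etale maps $D_n \to \mc{Y} \otimes R_n$.
Each $D_n$ has the same underlying space as $D$, so we may form the sheaf of
rings $\mc{A}_n = \rho_*\OO_{D_n}$ on $Z$. Since $D_{n+1}$ is flat over
$R_{n+1}$, multiplication by $\pi_L^n$ identifies $\OO_D$ with the kernel of
$\OO_{D_{n+1}} \to \OO_{D_n}$. Lemma~\ref{Ltree} therefore gives
$\mc{A}_1 = \OO_Z$ and exact sequences
\[
0 \to \OO_Z \xrightarrow{\ \pi_L^n\ } \mc{A}_{n+1} \to \mc{A}_n \to 0.
\]
In particular $\mc{A}_{n+1} \to \OO_Z$ is surjective, so the kernel above is
$\pi_L^n\mc{A}_{n+1}$. By (T2) and induction, $Z_n = (Z, \mc{A}_n)$ is a
scheme, and $Z_{n+1} \otimes R_n = Z_n$. The same sequences show that
multiplication by $\pi_L^j$ is an isomorphism
$\OO_Z \to \pi_L^j\mc{A}_n/\pi_L^{j+1}\mc{A}_n$ for $j < n$, so $Z_n$ is flat
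over $R_n$. As $\rho$ is equivariant, $H$ acts on the $Z_n$, compatibly and
semilinearly.

By (T3), we obtain a flat projective $\OO_L$-scheme $\mc{Q}$ with special fiber
$Z$ and a semilinear $H$-action. Near $\tilde{y}$ we have $Z_n = D_n$, which is
\'etale over $\mc{Y} \otimes R_n$. Completing at $\tilde{y}$ and passing to the
limit in $n$ gives the equivariant isomorphism
$\Ohat_{\mc{Q},\tilde{y}} \cong \Ohat_{\mc{Y},y}$.

This ring is $\OO_L[[u]]$ or $\OO_L[[u,v]]/(uv - a)$ with $a \neq 0$, and $Z$
is smooth away from $\tilde{y}$. Hence $\mc{Q}$ is normal with smooth generic
fiber. That fiber is geometrically connected of genus zero, because
$h^0(Z, \OO_Z) = 1$ and $h^1(Z, \OO_Z) = 0$.
\end{proof}

\section{Divisibility of multiplicities}\label{Sdivisibility}

We prove the following refinement of Theorem~\ref{Tmain}.

\begin{theorem}\label{Trefined}
Let $X$ be a $K$-curve of genus $g \geq 1$, let $L/K$ be a finite Galois
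extension with group $G$, and let $\mc{Y}$ be a totally degenerate model of
$X_L$ to which the action of $G$ extends. Then the multiplicity of each
principal component of the minimal snc-model of $X$ divides the multiplicity of
some component of $\mc{X} = \mc{Y}/G$.
\end{theorem}

\begin{proof}
Let $\mc{X}' \to \mc{X}$ be the minimal resolution, and let $x \in \mc{X}$ be a
closed point. Choose $y \in \mc{Y}$ above $x$, and take $H$, $\mc{Q}$ and
$\tilde{y}$ as in Proposition~\ref{Plocal}. By (M3), $\mc{P} = \mc{Q}/H$ is a
model of a genus zero curve over $M = L^H$, and if $z \in \mc{P}$ is the image
of $\tilde{y}$, then
\begin{equation}\label{Esame}
\Ohat_{\mc{X},x} = (\Ohat_{\mc{Y},y})^H \cong (\Ohat_{\mc{Q},\tilde{y}})^H
= \Ohat_{\mc{P},z}
\end{equation}
as $\OO_K$-algebras. The orders of $\pi_K$ along the components through a point
are its orders at the height one primes containing it in the completed local
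ring. Every component of $\mc{P}$ passes through $z$, so the order of $\pi_K$
along it is the multiplicity of a component of $\mc{X}$.

Now apply Proposition~\ref{Pgenuszero} to $\mc{P}$, over the field $M$. Its
conclusion remains true if multiplicities are measured with $\pi_K$ instead of
$\pi_M$, since this multiplies all of them by $[M:K]$. By (M2) and
\eqref{Esame}, we obtain the following for every $x$.
\begin{enumerate}[(i)]
\item Every crossing of $\mc{X}'$ above $x$ is a node of the reduced special
fiber, and every component of $\mc{X}'$ contracted to $x$ is a projective line.
\item If such a component contains three or more crossings, its multiplicity
divides that of a component of $\mc{X}$.
\end{enumerate}

By (i), $\mc{X}'$ fails to be an snc-model only at nodes where a component
crosses itself, and these lie on no contracted component. Blow them up. Each
new line contains just two crossings, so it is not principal. Thus a principal
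component of the resulting snc-model $\mc{X}''$ either is the strict transform
of a component of $\mc{X}$ or is covered by (ii). In both cases its
multiplicity divides that of a component of $\mc{X}$.

Finally, by (M1), $\mc{X}''$ is obtained from the minimal snc-model by blowing
up closed points. Such a blow-up preserves the genus and multiplicity of a
component, and does not decrease the number of crossings on it. So every
principal component of the minimal snc-model remains principal in $\mc{X}''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
Let $\mc{Y}$ be the minimal regular model of $X_L$. It is totally degenerate by
(M4), and by uniqueness the action of $G = \Gal(L/K)$ extends to it. Let $C$ be
a component of $\mc{Y}$, with image $V$ in $\mc{Y}/G$ and ramification index
$e_{C/V}$. Since $\mc{Y}_k$ is reduced,
\[
[L:K] = \ord_C(\pi_K) = e_{C/V}\, m_V.
\]
So all multiplicities of $\mc{Y}/G$ divide $[L:K]$, and
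Theorem~\ref{Trefined} gives $e(X) \mid [L:K]$.
\end{proof}

\begin{remark}
For $g \geq 2$, one may take $\mc{Y}$ in Theorem~\ref{Trefined} to be the
stable model. The multiplicities of its quotient were compared with $[L:K]$ for
arbitrary curves by Fantini and Turchetti \cite{FT}, in the language of minimal
triangulations.
\end{remark}

\section{Proof of Theorem~\ref{Tstrict}}\label{Sexample}

By Theorem~\ref{Trefined}, it is enough to produce a totally degenerate model
on whose stable reduction $G = \Gal(L/K)$ acts faithfully, but whose quotient
has only multiplicities $1$ and $p$.

\subsection{The curve}
Write $L$ as a compositum of cyclic extensions $L_1, \ldots, L_r$ of $K$ of
degree $p$. Choose $a_1, \ldots, a_r \in \OO_K$ with distinct residues, and put
$\alpha_i = a_i + \pi_{L_i}$. Let $h \in \OO_K[t]$ be the product of the
minimal polynomials of the $\alpha_i$. It is separable of degree $pr$, with
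splitting field $L$. For $c \in K^\times$, let $X$ be the double cover of
$\proj^1_K$ given by
\[
u(u - h(t)) = c \quad \text{where } t \neq \infty, \qquad
w(w - 1) = c/h(t)^2 \quad \text{where } h \neq 0,
\]
with $w = u/h$. Above $t = \infty$ it has two smooth rational points. At a
singular point of the first chart we would have $h' = 0$ and
$h^2 + 4c = (2u - h)^2 = 0$. This is impossible if $K$ has characteristic $2$,
and otherwise happens for only finitely many $c$. We take $c$ outside this
finite set, and of sufficiently large valuation as specified below.

\subsection{A totally degenerate model}
Since every nontrivial element generates $\Gal(L_i/K)$, all differences of
distinct conjugates of $\alpha_i$ have the same positive valuation. Let
$\beta_i \in L_i$ be one such difference. Blow up $\proj^1_{\OO_L}$ along the
$G$-stable ideals $(t - \alpha_i, \beta_i)$ for $1 \leq i \leq r$. This gives a
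semi-stable model $\mc{W}$ with $G$-action. Its special fiber consists of the
original line $C_0$ and $r$ disjoint lines $C_i$, where $C_i$ has coordinate
$t_i = (t - \alpha_i)/\beta_i$ and meets $C_0$ at $t_i = \infty$. The
conjugates of $\alpha_i$ specialize to $p$ distinct finite points of $C_i$. So
the closure $\Delta \subseteq \mc{W}$ of the zeros of $h$ is a Cartier divisor,
made of $pr$ disjoint sections in the smooth locus.

The function $1/h^2$ is a section of $\OO(2\Delta)$ on the generic fiber. We
require the valuation of $c$ to be large enough that
$c/h^2 \in \pi_L H^0(\mc{W}, \OO(2\Delta))$. Over an open set on which $\Delta$
has equation $\delta$, put $s = \delta w$ and consider the equation
\[
s(s - \delta) = c\,\delta^2/h^2.
\]
These equations glue to a finite flat $G$-equivariant double cover
$\mc{Y} \to \mc{W}$ with generic fiber $X_L$. The right-hand side vanishes
modulo $\pi_L$, so $\mc{Y}_k$ consists of two copies of $\mc{W}_k$, meeting
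transversally above the $pr$ points of $\Delta_k$. Thus $X$ is geometrically
connected of genus $pr - 1$, and $\mc{Y}$ is a totally degenerate model of
$X_L$.

\subsection{The two invariants}
The model $\mc{Y}$ is stable if $r \geq 3$. If $r = 2$, it becomes stable once
the two copies of $C_0$ are contracted. In both cases $G$ permutes the $pr$
nodes above $\Delta_k$ as it permutes the roots of $h$, so it acts faithfully
on the stable reduction. If $X$ has a stable model over an intermediate field
$M$, then the stable model over $L$ is its base change, and $\Gal(L/M)$ acts
trivially on the special fiber. So $M = L$, and $L/K$ is the minimal extension.

Put $L_0 = K$ and $t_0 = t$. Let $C$ be a component of $\mc{Y}$ above $C_i$,
where $0 \leq i \leq r$, and let $v = \ord_C$. The image of $C$ in $\mc{Y}/G$
has multiplicity $[v(K(X)^\times) : v(K^\times)]$. Since $v(c/h^2) > 0$,
Hensel's lemma shows that $w$ lies in the completion of $K(t)$ at $v$. Moreover
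$K(t) \subseteq L_i(t_i)$, and on the latter field $v$ is the Gauss valuation
for $t_i$. Hence
\[
v(K(X)^\times) = v(K(t)^\times) \subseteq v(L_i^\times),
\]
and the multiplicity divides $[L_i : K]$, which is $1$ or $p$. By
Theorem~\ref{Trefined}, $e(X) \mid p$. \qed

\end{document}
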